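\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{TUniversal}}
\newtheorem*{thmB}{Theorem \ref{TClassification}}
\newtheorem*{thmC}{Theorem \ref{TStems}}
\newtheorem*{thmD}{Theorem \ref{TCategory}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ZK}{\mathcal Z_K}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Universality of Moment-Angle Complexes}
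\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spaces are moment-angle complexes, up to coordinate suspension and wedge summands of spheres: every finite complex with commuting retractions onto a point occurs. This includes every polyhedral product of finite pairs. We classify these spaces, after coordinate suspension, by a lift of the Koszul complex to the sphere spectrum, and show that every finite squarefree commutative ring spectrum arises. As applications, we describe the rational Koszul homology algebras of Stanley-Reisner rings up to regrading and trivial extension, and construct Golod complexes whose moment-angle complexes have arbitrarily large Lusternik-Schnirelmann category at any given prime.
\end{abstract}

\maketitle

\section{Introduction}

Polyhedral products have become a meeting point for toric geometry, commutative algebra and unstable homotopy theory~\cite{BP}. The central example is the \emph{moment-angle complex} $\ZK=(D^2,S^1)^K$ of a simplicial complex $K$, which has the homotopy type of the complement of a complex coordinate subspace arrangement. If $K$ has vertex set $V$ and Stanley-Reisner ring $\mathbf k[K]$, then
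$$
H^*(\ZK;\mathbf k)\cong \Tor_{\mathbf k[V]}(\mathbf k[K],\mathbf k)\cong\bigoplus_{J\subseteq V}\tilde H^{*-|J|-1}(K_J;\mathbf k),
$$
where $K_J$ is the full subcomplex on $J$. Products come from the inclusions $\iota_{I,J}\colon |K_{I\cup J}|\to|K_I\ast K_J|$ for disjoint $I$ and $J$. Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} realised the direct sum by a splitting
$$
\Sigma\ZK\simeq\bigvee_{\emptyset\neq J\subseteq V}\Sigma^{|J|+2}|K_J|.
$$
Additive invariants of $\ZK$ can therefore be as complicated as those of any finite complex (cf.~\cite{BM}). The difficulty lies in how the summands are attached to one another before suspending.

The simplest case is that of \emph{Golod} complexes, for which all products and Massey products in $\Tor^+$ vanish. Beben and Grbi\'c~\cite{BG} studied the following conjecture.

\begin{conjecture}\label{CGolod}
$K$ is Golod exactly when $\ZK$ is a co-$H$-space.
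\end{conjecture}

It holds for many families~\cite{GT,GPTW,IK}, rationally~\cite{Be}, and at all primes that are large relative to $K$~\cite{BG}. Beben and Grbi\'c also found a further necessary condition: $K$ must be \emph{homotopy Golod}, meaning that each $\Sigma^{|I\cup J|+1}\iota_{I,J}$ is nullhomotopic. Iriye and Yano~\cite{IY} then gave a counterexample to the conjecture, and Katth\"an~\cite{Ka} a non-Golod complex with trivial products. Non-trivial Massey products were constructed in~\cite{Ba,DS,GL}. Each of these examples needed a construction of its own. Our aim is to describe everything that can occur.

A \emph{coordinate complex} is a finite pointed $CW$-complex $W$ with $n$ commuting retractions whose composite is constant. Any polyhedral product of finite pairs is one, with the retractions sending coordinates to the basepoint. The \emph{coordinate suspension} $W^N$ of~\cite{BG}, which takes $(\underline X,\underline A)^K$ to $(\Sigma^N\underline X,\Sigma^N\underline A)^K$, makes sense for every coordinate complex. Unlike ordinary suspension, it preserves the products of classes that involve disjoint sets of coordinates.

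\begin{thmA}
Let $W$ be a coordinate complex. For every sufficiently large $N$ there is a simplicial complex $K$ such that
$$
\ZK\simeq W^N\vee S,
$$
where $S$ is a finite wedge of spheres.
\end{thmA}

Conversely, every $\ZK$ is a coordinate complex. Neither the suspension nor the spheres can be omitted, since a non-contractible moment-angle complex is $2$-connected and has Euler characteristic zero.

Conjecture~\ref{CGolod} expresses the hope that the Koszul complex of $\mathbf k[K]$ controls the homotopy type. After coordinate suspension this becomes true if $\mathbf k$ is replaced by the sphere spectrum. A \emph{squarefree ring spectrum} is a family of spectra $A_I$, $I\subseteq[n]$, with coherently commutative and associative products $A_I\wedge A_J\to A_{I\cup J}$ for disjoint $I$ and $J$. The duals of the stable summands of $W$ form one, denoted $D(W)$. For $W=(D^1,S^0)^K$ its products are dual to the maps $\Sigma\iota_{I,J}$. Write $A[N]$ for the shift that suspends $A_I$ by $N|I|$.

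\begin{thmB}
Two coordinate complexes $W$ and $W'$ with $n$ coordinates satisfy $D(W)\simeq D(W')$ if and only if $W^N$ and $W'^N$ are equivalent as coordinate complexes for large $N$. Every finite squarefree ring spectrum is a shift of some $D(W)$.
\end{thmB}

This is an integral counterpart, for these spaces, of Quillen's rational theory~\cite{Qu}. Descriptions of unstable homotopy theory by coalgebras in spectra are familiar from Goodwillie calculus~\cite{He}, which was applied to polyhedral products in~\cite{BT}, but our proof does not use them.

The two theorems show that, stably, the maps $\iota_{I,J}$ obey no constraint beyond coherent commutativity and associativity. One consequence is a description of the algebras $\Tor_{\Q[V]}(\Q[K],\Q)$ up to regrading and trivial extension (Corollary~\ref{CAlgebras}). Another is a measure of how far Conjecture~\ref{CGolod} is from being true.

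\begin{thmC}
For every $f$ in a stable stem $\pi^s_k$, $k\geq1$, there is a Golod and homotopy Golod complex $K$ such that $\ZK$ has torsion-free homology, and is a co-$H$-space at a prime $p$ if and only if $f$ vanishes at $p$.
\end{thmC}

This gives a negative answer to part (2) of the question that closes~\cite{BG}, even for Golod complexes. The conjecture predicts that the category of $\ZK$ is at most one. In fact there is no bound.

\begin{thmD}
For every prime $p$ and every $n$ there is a Golod complex $K$ such that $\ZK$ is a wedge of spheres away from $p$, and has Lusternik-Schnirelmann category at least $n$ at $p$.
\end{thmD}

It is not hard to find a complex, with vertices grouped into $n$ blocks, whose restrictions to unions of blocks model $W$. The problem is to control all the other full subcomplexes. By Alexander duality these correspond to links, as in~\cite{ER}. We construct $K$ from a system of manifolds with boundary in which every product of two members lies in the boundary of a third. Interior points then contribute spheres, and boundary points contribute nothing, so every unwanted product lands in a contractible space. An equivariant obstruction argument splits off the spheres.

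Simplicial complexes are finite and contain the empty face. Auxiliary complexes may have ghost vertices, but those produced in the theorems above have none. Homology is integral unless stated otherwise, and $\tilde H_{-1}(\{\emptyset\})=\Z$. We write $X^+$ for the one-point compactification. For a family $\mc F$ of subsets of a finite set $V$, put
$$
\cone{\mc F}=\{x\in[0,\infty)^V\mid \supp x\in\mc F\}.
$$
Thus $\cone K^+=\Sigma|K|$.

\section{Coordinate Complexes}

\begin{definition}
A \emph{coordinate complex} is a finite pointed $CW$-complex $W$ with commuting cellular retractions $r_1,\ldots,r_n$ onto subcomplexes, whose composite is the constant map to the basepoint. For $I\subseteq[n]$ let $e_I=\prod_{i\notin I}r_i$ and $W_I=e_IW$. For $I\neq\emptyset$ let
$$
\hat W_I=W_I\Big/\bigcup_{J\subsetneq I}W_J.
$$
\end{definition}

Let $\ell=(\ell_1,\ldots,\ell_n)$ and $\ell(I)=\sum_{i\in I}\ell_i$. An integer $N$ stands for $(N,\ldots,N)$. The \emph{coordinate suspension} is
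$$
W^\ell=(W\times S^{\ell_1}\times\cdots\times S^{\ell_n})\big/\big((r_iw,t)\sim(w,r_it)\big),
$$
where $r_it$ is $t$ with its $i$th coordinate replaced by the basepoint. Every point has a unique representative in which $w$ and $t$ are fixed by the same $r_i$. So $W^\ell$ is a coordinate complex with a cell of dimension $k+\ell(I)$ for each $k$-cell of $\hat W_I$ other than the basepoint. We have
$$
\hat W^\ell_I=\Sigma^{\ell(I)}\hat W_I,\qquad (W^\ell)^{\ell'}=W^{\ell+\ell'},
$$
and $W^\ell$ is simply connected when all $\ell_i\geq2$.

\begin{example}
Let $W$ be a finite subcomplex of $X_1\times\cdots\times X_n$ that is closed under replacing coordinates by basepoints. This is the \emph{simplicial property} of~\cite{BG}, and $W^\ell$ is the subspace of $\prod\Sigma^{\ell_i}X_i$ considered there.
\end{example}

\begin{example}
For any finite pointed complex $X$, take $W=X\wedge(S^0)^{\times n}$. Then $W^N=X\wedge(S^N)^{\times n}$, whose cohomology ring contains a copy of every product of at most $n$ classes of $X$.
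\end{example}

\subsection{Types}

Let $\Lambda$ be the monoid freely generated by commuting idempotents $r_1,\ldots,r_n$. Its monoid ring is $\prod_{I\subseteq[n]}\Z$. Every $\Lambda$-module $G$ is therefore a natural direct sum of submodules $G_I$, on which $r_i$ is zero for $i\in I$ and the identity for $i\notin I$. We say that elements of $G_I$ have \emph{type} $I$. A tensor product of elements of types $I$ and $J$ has type $I\cup J$.

The cellular chains of $W_I$ are the sums of chains of $W$ of types $J\subseteq I$. Hence the map $p_I\colon W\to W_I\to\hat W_I$ induces an isomorphism
\begin{equation}\label{ETypes}
\tilde H_*(W)_I\cong\tilde H_*(\hat W_I),
\end{equation}
and is zero on the other types. In particular, the sum of the $p_I$ is a stable splitting of $W$.

An \emph{equivalence} of coordinate complexes is an equivariant map that is a homology isomorphism. By~\eqref{ETypes}, this can be checked on the spaces $\hat W_I$. Write $W\sim W'$ if there is a zigzag of equivalences. In that case $W^\ell\sim W'^\ell$, and these two spaces are homotopy equivalent when all $\ell_i\geq2$.

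\subsection{Blocks}

Let the vertex set of $K$ be divided into non-empty \emph{blocks} $V=V_1\sqcup\cdots\sqcup V_n$. The sets $V_I=\bigcup_{i\in I}V_i$ are called \emph{block sets}. Define a coordinate complex
$$
q(K)=\Big\{(x_i)\in\prod_{i=1}^n\big([0,\infty)^{V_i}\big)^+\ \Big|\ \bigcup_{x_i\neq\infty}\supp x_i\in K\Big\}.
$$
Then $\hat q(K)_I=\cone{K_{V_I}}^+$. If the blocks are single vertices, $q(K)$ is $(D^1,S^0)^K$.

Suppose that a non-empty set $Y_i$ of new vertices is added to each block. Since $\cone{\partial\Delta^{Y_i}}\cong\R^{|Y_i|-1}$,
\begin{equation}\label{EJoin}
q(K\ast\partial\Delta^{Y_1}\ast\cdots\ast\partial\Delta^{Y_n})\cong q(K)^{(|Y_1|-1,\ldots,|Y_n|-1)}.
\end{equation}
In particular, ghost vertices do not affect $q(K)$.

\begin{proposition}\label{PModel}
For every coordinate complex $W$ there is a complex $K_0$, with blocks of equal size, such that $q(K_0)\sim W^1$.
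\end{proposition}

\begin{proof}
We first choose a simplicial complex $L=L_\emptyset$, subcomplexes $L_J$ with $L_J\cap L_{J'}=L_{J\cup J'}$, and homotopy equivalences $f_J\colon|L_J|\to W_J$ such that $f_J$ restricts to $e_Jf_{J'}$ on $|L_{J'}|$ whenever $J\subseteq J'$. This is done by downward induction on $|J|$. The maps $e_Jf_{J'}$ agree on overlaps, so they define a map $\bigcup_{J'\supsetneq J}|L_{J'}|\to W_J$. By simplicial approximation and a mapping cylinder, it factors as an inclusion into a finite polyhedron $|L_J|$ followed by a homotopy equivalence. We subdivide whenever necessary.

Let the $i$th block consist of the pairs $(v,i)$, for $v$ a vertex of $L$. The faces of $K_0$ are the subsets of the sets $\sigma\times J$ with $\sigma\in L_J$.

For $t\in[0,\infty]^n$ put $J(t)=\{i\mid 0<t_i<\infty\}$, and define
$$
E=\{(x,t)\in|L|\times[0,\infty]^n\mid x\in|L_{J(t)}|\}\big/\big(|L|\times\{(\infty,\ldots,\infty)\}\big).
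$$
This is a coordinate complex, with $r_i$ setting $t_i=\infty$. Write $x$ in barycentric coordinates, and let $S^1=[0,\infty]/\{0,\infty\}$. There are equivariant maps
$$
q(K_0)\longleftarrow E\longrightarrow W^1,
$$
sending $(x,t)$ to $(t_1x,\ldots,t_nx)$ and to $(f_{J(t)}(x),t)$. The second is continuous by the compatibility of the $f_J$.

Filter $\hat E_I$ by $|J(t)|$. Its strata are $|L_J|\times(0,\infty)^J$ for $J\subseteq I$. The corresponding strata of $\hat q(K_0)_I$ are $T_J\times(0,\infty)^J$, where $T_J$ is the space of $J$-tuples of points lying in a common simplex of $L_J$. For $J\neq\emptyset$, moving a tuple linearly to its average shows that the diagonal $|L_J|\to T_J$ is a homotopy equivalence. For $J=\emptyset$ both spaces are contractible. So the first map is an equivalence.

The spectral sequence of the same filtration has first page $\bigoplus_{J\subseteq I}H_*(W_J)$, with differential the alternating sum of the retractions. Its summand of type $J'$ is a cube of identity maps indexed by $J'\subseteq J\subseteq I$, and is acyclic unless $J'=I$. So collapsing onto the top stratum identifies $\tilde H_*(\hat E_I)$ with $H_{*-|I|}(W_I)_I$. The map $\hat E_I\to\Sigma^{|I|}\hat W_I$ factors through this collapse, and is a homology isomorphism by~\eqref{ETypes}.
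\end{proof}

\subsection{A Splitting Criterion}

\begin{definition}
A non-empty set $J\subseteq V$ is \emph{essential} if $\tilde H_*(K_J)\neq0$. We call $K$ \emph{separated} if, whenever an essential set is a disjoint union of two or more essential sets, these are all block sets.
\end{definition}

\begin{proposition}\label{PSplitting}
Let $K$ be separated, and let $\mc S$ be the family of essential sets that are not block sets. Take $m\geq4|V|+3$ and integers $m\leq\ell_v\leq m+2$ for $v\in V$. Then the polyhedral product $Z$ over $K$ of the pairs $(D^{\ell_v+1},S^{\ell_v})$ satisfies
$$
Z\simeq q(K)^{(\ell(V_1),\ldots,\ell(V_n))}\vee\bigvee_{J\in\mc S}\Sigma^{\ell(J)+1}|K_J|.
$$
\end{proposition}

\begin{proof}
In this proof the coordinates are indexed by $V$. The space $Z$ is a coordinate suspension of $(D^1,S^0)^K$, and $\hat Z_J=\Sigma^{\ell(J)+1}|K_J|$ has its cells in dimensions from $m|J|$ to $(m+3)|J|$.

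Let $Q$ be the image of $Z$ when the coordinates within each block are smashed together. This is the first summand in the statement. Letting $r_v$ act as $r_i$ for $v\in V_i$ makes $Z\to Q$ equivariant. It is a homology isomorphism in the types that are block sets, and $Q$ has no homology of other types. Consider the equivariant pair
$$
X=Q\vee\bigvee_{J\in\mc S}\hat Z_J\ \subseteq\ Y=Q\times\prod_{J\in\mc S}\hat Z_J,
$$
and the map $Z\to Y$ with components $Z\to Q$ and $p_J$. It is enough to deform this map into $X$. The result will be a homology isomorphism of simply connected complexes, by~\eqref{ETypes}.

Fix an essential set $J$ and put $b=(m-1)(|J|+1)$, so that $b>\dim\hat Z_J$. We claim that
\begin{equation}\label{EVanishing}
\pi_k(Y,X)_J=0\quad\text{for }k\leq b.
\end{equation}
Over a field, the cobar spectral sequence converging to $H_*(\Omega X)$ starts from the tensor algebra on the desuspension of $\tilde H_*(X)$. This injects into the corresponding algebra for $Y$. The cokernel is spanned by words in classes from the factors of $Y$, where each word involves at least two classes, and at least one of them has its type in $\mc S$.

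Suppose such a word has type $J$. The types $J_1,\ldots,J_s$ of its classes are essential and have union $J$. Since $K$ is separated, they are not pairwise disjoint. The word therefore has degree at least $(m-1)\sum|J_a|\geq b$. It follows that $H_k(\Omega Y,\Omega X)_J=0$ for $k<b$, over every field and hence integrally.

Use Kan's loop group $GX$ as a functorial model for $\Omega X$, and set
$$
G_JX=\{g\in GX\mid r_vg=1\text{ for }v\in J,\ r_vg=g\text{ for }v\notin J\}.
$$
Applying $e_J$, and then the maps $g\mapsto g\cdot(r_vg)^{-1}$ for $v\in J$ in turn, retracts $GX$ naturally onto $G_JX$. On homotopy groups this is the projection onto type $J$. Thus $H_*(G_JY,G_JX)$ injects into $H_*(GY,GX)$, and it has type $J$ by the definition of $G_J$. So it vanishes below degree $b$. These groups are simply connected, and the relative Hurewicz theorem gives~\eqref{EVanishing}.

Now choose an equivariant weak equivalence $\tilde Z\to Z$, where $\tilde Z$ is built from the basepoint by attaching free cells $\Lambda\times D^k$. Equivariant maps and homotopies can be prescribed freely on the generating cells. So the usual obstruction theory applies, with $\Lambda$-linear cochains. The obstructions to deforming $\tilde Z\to Y$ equivariantly into $X$ lie in
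$$
H^k\big(\mathrm{Hom}_{\Z[\Lambda]}(C_*(\tilde Z,\ast),\pi_k(Y,X))\big)\cong\bigoplus_{J\neq\emptyset}\tilde H^k\big(\hat Z_J;\pi_k(Y,X)_J\big).
$$
A summand vanishes if $J$ is inessential or $k>\dim\hat Z_J$. The others vanish by~\eqref{EVanishing}.
\end{proof}

\section{Labelled Complexes}

Our goal now is to replace the complex of Proposition~\ref{PModel} by a separated one.

\begin{definition}
Let $U$ be a finite set whose elements $u$ carry non-empty \emph{labels} $\lambda(u)\subseteq[n]$. For a simplicial complex $M$ on $U$ and $I\subseteq[n]$, let $M_I$ denote its restriction to $\{u\mid\lambda(u)\subseteq I\}$. We call $M$ a \emph{labelled complex} if $M_I\ast M_J\subseteq M$ for all disjoint $I$ and $J$.
\end{definition}

Choose non-empty finite sets $R_1,\ldots,R_n$ of \emph{roots}, and form the blocks
$$
V_i=R_i\sqcup\{(u,i)\mid u\in U,\ i\in\lambda(u)\}.
$$
For $\mu\subseteq U$ put $\tilde\mu=\{(u,i)\mid u\in\mu,\ i\in\lambda(u)\}$. Define $K(M)$ to be the complex on $V$ whose non-faces are the supersets of the sets
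\begin{equation}\label{ENonfaces}
V_I\setminus\tilde\mu,\qquad\emptyset\neq I\subseteq[n],\quad\mu\in M_I.
\end{equation}
When $M$ is a simplex, the resulting ideal is a polarised hypergraph version of the parking function ideals of Postnikov and Shapiro~\cite{PS}.

\begin{example}\label{EDual}
Let $K_0$ have blocks $V^0_1,\ldots,V^0_n$, with union $V^0$. Label the elements of $V^0_i$ by $\{i\}$, and add a vertex $c_I$ with label $I$ for each non-empty $I$. Let $M(K_0)$ consist of the sets $\mu$ of these vertices such that
$$
c_I\in\mu\quad\Longrightarrow\quad V^0_I\setminus\mu\notin K_0.
$$
The condition for $c_I$ involves only vertices with labels inside $I$, so this is a labelled complex. We allow $U$ to contain any number of further ghost vertices.
\end{example}

\begin{proposition}\label{PLabelled}
The construction has the following properties.
\begin{itemize}
\item[(a)] Let $J$ be essential in $K(M)$, and let $I=\{i\mid J\cap V_i\neq\emptyset\}$. Then $V_I\setminus J$ consists of pairs $(u,i)$ whose first entries form a face $\nu$ of $M_I$. For some integer $c$,
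$$
\tilde H_*(K(M)_J)\cong\tilde H^{c-*}(\lk_{M_I}\nu).
$$
\item[(b)] Let $M\subseteq M'$ be labelled complexes, with the same $U$ and the same roots. If each $M_I\to M'_I$ is a homology isomorphism, then $q(K(M'))\sim q(K(M))$.
\item[(c)] $q(K(M(K_0)))\sim q(K_0)^\ell$, where $\ell_i=|V_i|-|V_i^0|-1$.
\end{itemize}
\end{proposition}

We deduce the main theorem before proving this.

\subsection{Thickenings}

Call an inclusion $M\subseteq M'$ of labelled complexes \emph{elementary of type $I$} if $M'=M\cup(M'_I\ast M_{[n]\setminus I})$, and $M'_J=M_J$ for $J\not\supseteq I$. For $J\supseteq I$ we then have
\begin{equation}\label{EElementary}
M'_J=M_J\cup_{M_I\ast M_{J\setminus I}}(M'_I\ast M_{J\setminus I}).
\end{equation}
Any complex $T$ containing $M_I$ as a full subcomplex gives such an inclusion. Label the new vertices by $I$, and put $M'=M\cup(T\ast M_{[n]\setminus I})$. This is a labelled complex, because at most one of two disjoint sets can contain $I$.

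\begin{lemma}\label{LThick}
Every labelled complex $M^0$ lies in a labelled complex $M$ such that
\begin{itemize}
\item[(a)] each $M^0_I\to M_I$ is a homotopy equivalence;
\item[(b)] $K(M)$ is separated;
\item[(c)] $K(M)_J$ has the homology of a sphere for every essential $J$ that is not a block set.
\end{itemize}
\end{lemma}

\begin{proof}
Start from $M^0$ and treat the non-empty sets $I$ in order of increasing size. At step $I$, do nothing if $M_I=\{\emptyset\}$. Otherwise embed $M_I$ in the boundary of a simplex. Make $M_I$ full by a derived subdivision that leaves it unchanged, and let $T$ be its derived neighbourhood. Then $T$ is a combinatorial manifold with boundary that deformation retracts to $M_I$~\cite[Chapter 3]{RS}. Moreover, $M_I$ is full in $T$ and lies in $\partial T$.

Make the elementary extension given by $T$. By~\eqref{EElementary}, it changes the homotopy type of no $M_J$. Later steps do not alter $M_I$. At the end, then, the link of a non-empty face $\nu$ of $M_I$ is a sphere or a ball, and it is a ball if no vertex of $\nu$ has label $I$. This gives (a), and (c) follows from Proposition~\ref{PLabelled}(a).

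For (b), let an essential set $J$ be the disjoint union of essential sets $J_1,\ldots,J_s$, where $s\geq2$. Let $(I,\nu)$ and $(I_a,\nu_a)$ be the data attached to these sets in Proposition~\ref{PLabelled}(a). Since $J_a$ contains $R_i$ for all $i\in I_a$, the sets $I_a$ partition $I$. So $\nu=\bigcup\nu_a$ has no vertex with label $I$. Its link is not acyclic, and hence $\nu=\emptyset$. Thus $J_a=V_{I_a}$ for every $a$.
\end{proof}

\begin{theorem}\label{TUniversal}
Let $W$ be a coordinate complex. For every sufficiently large $N$ there is a simplicial complex $K$, without ghost vertices, such that
$$
\ZK\simeq W^N\vee S,
$$
where $S$ is a finite wedge of spheres. Moreover, $K$ is separated with respect to $n$ blocks $V_i$, and $\Sigma^{|V_I|+1}|K_{V_I}|$ has the homology of $\Sigma^{N|I|}\hat W_I$.
\end{theorem}

\begin{proof}
Take $K_0$ from Proposition~\ref{PModel}, with blocks of size $v_0$. Apply Lemma~\ref{LThick} to $M(K_0)$ to obtain $M$. Choose the roots so that all blocks of $K_1=K(M)$ have the same size $v_1$. By Proposition~\ref{PLabelled}(b) and (c),
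$$
q(K_1)\sim q(K_0)^{v_1-v_0-1}\sim W^{v_1-v_0}.
$$
Take a large odd $m$, and numbers $\ell_v\in\{m,m+2\}$ having the same sum $s$ over each block of $K_1$. Proposition~\ref{PSplitting} and Lemma~\ref{LThick} give
$$
Z\simeq W^{v_1-v_0+s}\vee S,
$$
since a simply connected complex with the homology of a sphere is homotopy equivalent to that sphere.

Write $\ell_v=2m_v-1$. Form $K$ by replacing each vertex $v$ of $K_1$ with $m_v$ copies, and each minimal non-face with the set of all copies of its vertices. This is the iterated simplicial wedge of~\cite{BBCG2}. It has no ghost vertices, and identifying $D^{2m_v}$ with $(D^2)^{m_v}$ gives $Z\cong\ZK$.

A full subcomplex of $K$ containing some but not all copies of a vertex is a cone. The full subcomplex on all copies of a set $J$ is the $\sum_{v\in J}(m_v-1)$-fold suspension of $(K_1)_J$. This gives the last assertion.

Finally, $s$ takes every large value with the parity of $v_1$. So $N=v_1-v_0+s$ takes every large value with the parity of $v_0$. Adding a ghost vertex to each block of $K_0$ gives the other parity.
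\end{proof}

\begin{corollary}
Let $(\underline X,\underline A)$ be finite pointed $CW$-pairs and $L$ a simplicial complex. For large $N$, the wedge of $(\Sigma^N\underline X,\Sigma^N\underline A)^L$ with suitable spheres has the homotopy type of a moment-angle complex. \qed
\end{corollary}

\subsection{Proof of Proposition~\ref{PLabelled}}

The restriction of $K(M)$ to $V_I$ is the same construction applied to $M_I$, if the pairs $(u,i)$ with $\lambda(u)\not\subseteq I$ are counted among the roots. We use this to reduce statements about $V_I$ to the case $I=[n]$.

A family $\mc F$ of sets is \emph{convex} if it contains every set lying between two of its members. In that case $\cone{\mc F}$ is locally compact. We write $H^*(\mc F)$ for its cohomology with compact supports, and call $\mc F$ \emph{acyclic} if this vanishes. A family that is invariant under adding and removing some fixed element is acyclic, since $[0,\infty)$ is then a factor of $\cone{\mc F}$.

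For a complex $K$ on $V$, let $K^c=\{V\setminus\sigma\mid\sigma\in K\}$. The cellular cochains of $\cone{K^c}^+$ are the augmented chains of $K$, regraded. More generally,
\begin{equation}\label{EDuality}
H^k(\{\rho\in K^c\mid\rho\supseteq\tau\})\cong\tilde H_{|V|-k-1}(K_{V\setminus\tau}),
\end{equation}
naturally for inclusions of complexes.

For $\rho\subseteq V$, let $s(\rho)\subseteq U$ be the set of first entries of the pairs in $\rho$. Draw an arc $i\to j$ on $[n]$ whenever $(u,i)\in\rho$ and $j\in\lambda(u)$. A non-empty set $I\subseteq[n]$ is \emph{closed} if no arc leaves it. By~\eqref{ENonfaces}:
\begin{itemize}
\item[$(\ast)$] $\rho\notin K(M)^c$ if and only if there is a closed set $I$ such that $\rho\cap V_I$ contains no root and $s(\rho\cap V_I)\in M$.
\end{itemize}
It suffices to test minimal closed sets. Call $\rho$ \emph{rooted} if from every $i$ there is a directed path, possibly of length zero, to some $j$ with $\rho\cap R_j\neq\emptyset$. If $s(\rho)\in M$, then $(\ast)$ says that $\rho\in K(M)^c$ exactly when $\rho$ is rooted. The next lemma lets us discard all other $\rho$.

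\begin{lemma}\label{LDiscard}
Let $\rho_0\subseteq V$ contain no root, and suppose that $s(\rho_0)\notin M$. Then the members of $K(M)^c$ obtained by adding roots to $\rho_0$ form an acyclic family.
\end{lemma}

\begin{proof}
The arcs depend only on $\rho_0$. Consider the minimal closed sets $I$ with $s(\rho_0\cap V_I)\in M$. They are pairwise disjoint, and closedness gives $s(\rho_0\cap V_I)\in M_I$. If they covered $[n]$, then $s(\rho_0)$ would lie in the join of these $M_I$, and hence in $M$. So some $i$ lies in none of them. By $(\ast)$, the family is invariant under adding and removing an element of $R_i$.
\end{proof}

By filtering by $|\rho_0|$, any convex union of such families is acyclic too.

\begin{lemma}\label{LConvex}
Let $\tau\subseteq V$ contain no root, and let $\mc N$ be a convex family of subsets of $U$ that contain $\nu=s(\tau)$. Let $\mc R_\tau(\mc N)$ be the family of rooted sets $\rho\supseteq\tau$ with $s(\rho)\in\mc N$. Then either $\mc R_\tau(\mc N)$ is acyclic, or its cohomology is that of $\mc N$ up to a shift in degree. The second alternative holds when $\tau=\emptyset$.
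\end{lemma}

\begin{proof}
Let $O=\R^\tau\times[0,\infty)^{V\setminus\tau}$, and put $\rho(x)=\tau\cup\supp x$ for $x\in O$. Define a linear map $\theta(x)=(y,\xi)\in\R^U\times\R^n$ by
$$
y_u=\sum_{i\in\lambda(u)}x_{(u,i)},\qquad \xi_i=\sum_{v\in V_i}x_v.
$$
Then $y$ ranges over $\R^\nu\times[0,\infty)^{U\setminus\nu}$, and $s(\rho(x))=\nu\cup\supp y$. The set
$$
P(y)=\{\xi\mid(y,\xi)\in\theta(O)\}
$$
is a non-empty convex polyhedron, closed under adding non-negative vectors. (For $\tau=\emptyset$ it is the sum of an orthant and a generalised permutohedron~\cite{Po}.)

We claim that $\rho(x)$ is rooted if and only if $\xi$ is interior to $P(y)$. If it is not rooted, there is a closed set $I$ such that $\rho(x)\cap V_I$ contains no root. The function
$$
\sum_{i\in I}\xi_i-\sum_{\lambda(u)\subseteq I}y_u
$$
is then a sum of coordinates indexed by elements outside $\rho(x)$. It is non-negative on $O$ and vanishes at $x$, so $\xi\in\partial P(y)$.

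Conversely, suppose $\rho(x)$ is rooted. Take a path $i=i_0\to\cdots\to i_k$, given by pairs $(u_a,i_{a-1})\in\rho(x)$, and a root $v\in\rho(x)\cap R_{i_k}$. Transfer a small amount $\varepsilon$ from $x_{(u_a,i_{a-1})}$ to $x_{(u_a,i_a)}$ for each $a$, and subtract $\varepsilon$ from $x_v$. This stays in $O$, preserves $y$, and changes $\xi$ only by lowering $\xi_i$. So $\xi$ can be moved both ways along every axis inside $P(y)$, which proves the claim.

Let $B\cong\cone{\mc N}$ be the set of $y$ with $\nu\cup\supp y\in\mc N$, and let
$$
E=\{(y,\xi)\mid y\in B,\ \xi\in\operatorname{int}P(y)\}.
$$
The cone $\theta(O)$ is defined by finitely many linear inequalities, and $E$ is obtained by making strict those that involve $\xi$. So $E$ is open in $B\times\R^n$, with non-empty convex fibres over $B$. By the Leray spectral sequence with compact supports, $H^*_c(E)\to H^*_c(B\times\R^n)$ is an isomorphism.

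By the claim, $\cone{\mc R_\tau(\mc N)}\cong O\cap\theta^{-1}(E)$. Its fibres over $E$ are non-empty polyhedra with recession cone $C=O\cap\ker\theta$. If $C$ is not a linear subspace, each fibre is homeomorphic to a closed half-space, and the Leray spectral sequence shows that $\mc R_\tau(\mc N)$ is acyclic. If $C$ is linear, it splits off as a Euclidean factor. The map on the remaining factor is proper with convex fibres, so it is an isomorphism on $H_c^*$ by the Vietoris-Begle theorem. When $\tau=\emptyset$ we have $C=0$.
\end{proof}

We write $\mc R$ for $\mc R_\emptyset$.

\begin{proof}[Proof of Proposition~\ref{PLabelled}]
(a) We may assume that $I=[n]$. Put $\tau=V\setminus J$. If $\tau$ contained a root in $V_i$, then no set~\eqref{ENonfaces} inside $J$ would meet $V_i$. Any vertex of $J\cap V_i$ would then be a cone point of $K(M)_J$. So $\tau$ contains no root.

By~\eqref{EDuality} and Lemma~\ref{LDiscard}, the homology of $K(M)_J$ is the cohomology of $\mc R_\tau(\mc N)$, where $\mc N=\{\mu\in M\mid\mu\supseteq\nu\}$ and $\nu=s(\tau)$. This is non-zero, so $\nu\in M$. Now apply Lemma~\ref{LConvex}, noting that $\cone{\mc N}=(0,\infty)^\nu\times\cone{\lk_M\nu}$.

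(b) We have $K(M')\subseteq K(M)$. It is enough to show that this is a homology isomorphism, since the same argument then applies to each $V_I$. By Lemma~\ref{LDiscard}, restriction gives isomorphisms
$$
H^*(K(M)^c)\cong H^*(\mc R(M)),\qquad H^*(K(M')^c)\cong H^*(\mc R(M')).
$$
The family $M'\setminus M$ is acyclic, so Lemma~\ref{LConvex} shows that $H^*(\mc R(M'))\to H^*(\mc R(M))$ is an isomorphism. The map $H^*(K(M')^c)\to H^*(K(M)^c)$ commutes with restriction to $\mc R(M)$, so it is an isomorphism as well.

(c) Write $M=M(K_0)$. Identify $v\in V^0_i$ with $(v,i)$, and put $Y_i=V_i\setminus V_i^0$. Let $\Delta\subseteq M$ be the simplex on $V^0$, and let $K'$ be the join of $K_0$ with the simplex on $V\setminus V^0$. The minimal non-faces of $K(\Delta)$ are the sets $Y_i$. So there are inclusions
$$
K(M)\ \supseteq\ K(M)\cap K'\ \subseteq\ K(\Delta)\cap K'=K_0\ast\partial\Delta^{Y_1}\ast\cdots\ast\partial\Delta^{Y_n}.
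$$
Their restrictions to $V_I$ have the same form. By~\eqref{EJoin}, it suffices to show that both are homology isomorphisms.

Let $\mc B=\{\mu\subseteq U\mid V^0\setminus\mu\in K_0\}$. Then $\rho\in K'^c$ if and only if $s(\rho)\in\mc B$. A face of $M$ in $\mc B$ contains no $c_I$, so $M\cap\mc B=\Delta\cap\mc B$. By Lemma~\ref{LDiscard}, the cohomology groups of $(K(M)\cap K')^c$ and $(K(\Delta)\cap K')^c$ both restrict isomorphically to those of $\mc R(\Delta\cap\mc B)$. This deals with the second inclusion.

For the first, the same lemma shows that $K(M)^c\setminus K'^c$ has the cohomology of $\mc R(M\setminus\mc B)$. This vanishes by Lemma~\ref{LConvex}, because $M\setminus\mc B$ is invariant under adding and removing $c_{[n]}$.
\end{proof}

\section{Squarefree Ring Spectra}

Consider the $\infty$-category of families $(A_I)_{I\subseteq[n]}$ of spectra, with the symmetric monoidal structure
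$$
(A\otimes B)_I=\bigvee_{J\subseteq I}A_J\wedge B_{I\setminus J}.
$$
It is obtained from $\mathbb N^n$-graded spectra by discarding the degrees that are not squarefree.

\begin{definition}
A \emph{squarefree ring spectrum} is a commutative algebra $A$ in this category whose unit $\mathbb S\to A_\emptyset$ is an equivalence. It is \emph{finite} if each $A_I$ is finite. For $\ell\in\Z^n$, its \emph{shift} is given by $A[\ell]_I=A_I\wedge\bigwedge_{i\in I}S^{\ell_i}$.
\end{definition}

A family of pointed complexes with $A_\emptyset=S^0$ and strictly unital, commutative and associative products gives a squarefree ring spectrum by applying $\Sigma^\infty$. We need three examples.
\begin{itemize}
\item For a coordinate complex $W$, the maps $\hat W_{I\cup J}\to\hat W_I\wedge\hat W_J$, $w\mapsto e_Iw\wedge e_Jw$, are strictly cocommutative and coassociative. The Spanier-Whitehead duals of the $\hat W_I$ form $D(W)$. This depends only on the equivalence class of $W$, and $D(W^\ell)\simeq D(W)[-\ell]$.
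\item For a complex $K$ with blocks, the \emph{Koszul spectrum} is $A(K)_I=\cone{(K_{V_I})^c}^+$, with complements taken in $V_I$. Its products collapse onto the open subsets $\cone{(K_{V_{I\cup J}})^c}\subseteq\cone{(K_{V_I})^c}\times\cone{(K_{V_J})^c}$. If the blocks are single vertices, its cellular chains are the squarefree part of the Koszul complex of $\Z[K]$.
\item For a labelled complex $M$, put $C(M)_I=\cone{M_I}^+$. The products come from the inclusions $M_I\ast M_J\subseteq M_{I\cup J}$.
\end{itemize}

\begin{lemma}\label{LCompare}
There are equivalences of squarefree ring spectra
\begin{itemize}
\item[(a)] $A(K)\simeq D(q(K))[|V_1|,\ldots,|V_n|]$;
\item[(b)] $C(M(K_0))\simeq A(K_0)$;
\item[(c)] $A(K(M))\simeq C(M)[1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x\in[0,\infty)^V$ and $z\in\cone K$, and $x+z$ has full support, then $x\in\cone{K^c}$. So addition defines a pairing
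$$
\cone{K^c}^+\wedge\cone K^+\longrightarrow((0,\infty)^V)^+.
$$
Adding a face $\sigma$ to $K$ adds a subcomplex $S^{|V\setminus\sigma|}$ to the first factor and a quotient $S^{|\sigma|}$ to the second. The pairing is compatible with the two cofibre sequences, and pairs these spheres by a homeomorphism. By induction it is a duality. The pairings for the complexes $K_{V_I}$ commute strictly with products and coproducts, which gives (a).

(b) In the notation of the proof of Proposition~\ref{PLabelled}(c), $\cone{K_0^c}=\cone{M\cap\mc B}$ is open in $\cone M$, and its complement is acyclic. The same holds in each degree $I$. The resulting collapse maps are multiplicative, and they are stable equivalences.

(c) Let $X_I=\cone{\mc R(M_I)}$. This is closed in $\cone{(K(M)_{V_I})^c}$ and has the same compactly supported cohomology, by Lemma~\ref{LDiscard}. Let $X'_I\subseteq X_I$ be the closed subset on which $x_{(u,i)}=0$ whenever $\lambda(u)\not\subseteq I$. It is given by the same construction with fewer roots.

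The polyhedra $P(y)$ do not depend on the number of roots. So the proof of Lemma~\ref{LConvex} shows that $\theta$ maps both $X_I$ and $X'_I$ onto the same open set $E_I\subseteq\cone{M_I}\times\R^I$, properly and with convex fibres. We obtain cohomology isomorphisms of finite complexes
$$
A(K(M))_I\longleftarrow (X'_I)^+\longrightarrow E_I^+\longleftarrow(\cone{M_I}\times\R^I)^+ .
$$
For disjoint $I$ and $J$, the parts of $X'_{I\cup J}$ and $E_{I\cup J}$ lying over $\cone{M_I}\times\cone{M_J}$ are $X'_I\times X'_J$ and $E_I\times E_J$. These closed inclusions define products for which all three maps are strictly multiplicative.
\end{proof}

\subsection{Attaching Cells}

We use two facts about commutative algebras~\cite[Sections 3.1.3, 3.2.4 and 4.4.2]{Lu}. Free algebras are sums of symmetric powers, and pushouts are computed by the two-sided bar construction.

If a spectrum $X$ is placed in a degree $I\neq\emptyset$, then $X\otimes X=0$. So the free algebra on it is $F_I(X)=\mathbb S\vee X$. Given a map $A_I\to X$, the bar construction for
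$$
A'=A\otimes_{F_I(A_I)}F_I(X)
$$
is therefore degenerate above simplicial degree one. It gives $A'_J=A_J$ for $J\not\supseteq I$. For $J\supseteq I$ it identifies $A'_J$ with the pushout of
\begin{equation}\label{EPushout}
A_J\longleftarrow A_I\wedge A_{J\setminus I}\longrightarrow X\wedge A_{J\setminus I}.
\end{equation}
Comparing with~\eqref{EElementary}, an elementary inclusion $M\subseteq M'$ of type $I$ satisfies
\begin{equation}\label{ECell}
C(M')\simeq C(M)\otimes_{F_I(C(M)_I)}F_I(C(M')_I).
\end{equation}
To extend a map $C(M)\to B$ over $C(M')$, it is thus enough to extend the map of spectra in degree $I$.

Let $\Delta_0$ be the simplex with one vertex labelled $\{i\}$ for each $i$. Then $C(\Delta_0)\simeq\mathbb S$ is the initial algebra.

\begin{lemma}\label{LExtend}
Fix $c$, and let $N$ be large in terms of $c$ and $n$. Let $M\supseteq\Delta_0$ be a labelled complex, and $\phi\colon C(M)\to B$ a map to a finite squarefree ring spectrum. Suppose that the homology of each $C(M)_I$ and each $B_I$ lies in degrees within $c$ of $N|I|$. Then $\phi$ extends to an equivalence $C(M')\to B$ for some labelled complex $M'\supseteq M$.
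\end{lemma}

\begin{proof}
Treat the non-empty sets $I$ in order of increasing size. By the Freudenthal theorem, $\Sigma^{-1}B_I\simeq\Sigma^\infty T$ for a finite $(N|I|-c-2)$-connected complex $T$. The connectivity of $T\to\Omega^\infty\Sigma^\infty T$ exceeds the top degree in which $M_I$ has cohomology with any constant coefficients. So obstruction theory realises $\Sigma^{-1}\phi_I$ by a map $|M_I|\to T$.

Replace $T$ by a triangulated mapping cylinder, so that it contains $M_I$ as a full subcomplex. Simplicial approximation may subdivide $M_I$, but a collar joins that subdivision to the original triangulation. Now make the elementary extension given by $T$. By~\eqref{ECell}, $\phi$ extends, and it becomes an equivalence in degree $I$.

Degrees treated earlier are unchanged. By~\eqref{EPushout}, the hypothesis on homology persists with $2c+2$ in place of $c$. There are fewer than $2^n$ steps, so a sufficiently large $N$ serves for all of them.
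\end{proof}

\begin{lemma}\label{LCoproduct}
Let $M$ and $M'$ be labelled complexes that contain $\Delta_0$ and have no other vertices in common. Then both lie in a labelled complex $M''$ such that $C(M'')$ is the coproduct $C(M)\otimes C(M')$.
\end{lemma}

\begin{proof}
Divide a set of labelled vertices into \emph{components} by joining two vertices when their labels meet. A set is a face of a labelled complex exactly when all its components are. Let $M''$ consist of the sets each of whose components lies in $M$ or in $M'$.

Any inclusion of labelled complexes is a composite of elementary ones. Indeed, take the sets $I$ in order of increasing size. At step $I$, admit as components the new connected faces whose labels have union $I$.

The inclusions $\Delta_0\subseteq M'$ and $M\subseteq M''$ have the same new connected faces. So at step $I$ they attach the same cells in degree $I$. By~\eqref{ECell} and induction, $C(M'')$ is the pushout of $C(M)\leftarrow C(\Delta_0)\to C(M')$.
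\end{proof}

\begin{theorem}\label{TClassification}
Two coordinate complexes $W$ and $W'$ with $n$ coordinates satisfy $D(W)\simeq D(W')$ if and only if $W^N\sim W'^N$ for large $N$. Every finite squarefree ring spectrum is equivalent to $D(W)[N]$ for some $W$ and some $N$.
\end{theorem}

\begin{proof}
If $W^N\sim W'^N$, then $D(W)[-N]\simeq D(W')[-N]$, and we shift back.

Conversely, suppose that $D(W)\simeq D(W')$. Take $K_0$ and $K_0'$ from Proposition~\ref{PModel}, and add ghost vertices until all their blocks have the same large size $v_0$. Put $M=M(K_0)$ and $M'=M(K_0')$. By Lemma~\ref{LCompare}(a) and (b), both $C(M)$ and $C(M')$ are equivalent to $B=D(W)[v_0-1]$.

Identify one vertex in each block of $K_0$ with a vertex in the corresponding block of $K'_0$, so that $M$ and $M'$ meet in $\Delta_0$. Lemma~\ref{LCoproduct} gives a map $C(M'')\to B$ extending both equivalences. The hypothesis of Lemma~\ref{LExtend} holds with $N=v_0$ and with $c$ independent of $v_0$. We obtain a labelled complex $M'''$ containing $M$ and $M'$, for which all the inclusions $M_I\to M'''_I$ and $M'_I\to M'''_I$ are homology isomorphisms.

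Regard all three complexes as having the same labelled vertex set, and choose roots so that the blocks have a common size $v_1$. Proposition~\ref{PLabelled}(b) and (c) give
$$
W^{v_1-v_0}\sim q(K(M))\sim q(K(M'''))\sim q(K(M'))\sim W'^{\,v_1-v_0}.
$$

For the second statement, let $B$ be finite. Apply Lemma~\ref{LExtend} to the unit $C(\Delta_0)\to B[N]$, with $N$ large. This gives $M$ with $C(M)\simeq B[N]$. Choose roots so that the blocks have a common size $v>N$. By Lemma~\ref{LCompare}(a) and (c), $B\simeq D(q(K(M)))[v-N-1]$.
\end{proof}

\begin{corollary}\label{CKoszul}
If two simplicial complexes $K$ and $K'$ on $[n]$ have equivalent Koszul spectra, then $(D^{N+1},S^N)^K\simeq(D^{N+1},S^N)^{K'}$ for large $N$. \qed
\end{corollary}

Call a finite-dimensional graded-commutative $\Q$-algebra \emph{squarefree} if it has a homogeneous decomposition $H=\bigoplus_{I\subseteq[n]}H_I$ such that $H_\emptyset=\Q$, $H_IH_J\subseteq H_{I\cup J}$ for disjoint $I$ and $J$, and $H_IH_J=0$ otherwise. Every $\Tor_{\Q[V]}(\Q[K],\Q)$ has this form. The converse holds in the following sense.

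\begin{corollary}\label{CAlgebras}
Let $H$ be a squarefree algebra, and let $N$ be large and even. Raise the degrees in $H_I$ by $N|I|$. Then there are a simplicial complex $K$ and an isomorphism of graded algebras
$$
\Tor_{\Q[V]}(\Q[K],\Q)\cong H\oplus E,
$$
where $E$ is annihilated by all elements of positive degree.
\end{corollary}

\begin{proof}
The original algebra defines a squarefree ring spectrum $B$ with $\pi_{-*}B_I=H_I$. We construct a finite $A$ and a rational equivalence $A\to B$, starting from $\mathbb S$ and treating the sets $I$ in order of size. At step $I$, map a finite wedge of spheres to the fibre of $A_I\to B_I$ by a rational equivalence. Let $X$ be the cofibre of its map to $A_I$, and replace $A$ by $A\otimes_{F_I(A_I)}F_I(X)$. This is finite by~\eqref{EPushout}.

By Theorem~\ref{TClassification}, for large $N$ we have $A[-N]\simeq D(W^{N-N_0})$, with $W$ and $N_0$ fixed. This identifies $H^*(W^{N-N_0};\Q)$ with the regraded $H$, together with its products on disjoint types. Classes whose types share a coordinate $i$ come from the quotient by the image of $r_i$. That quotient is a suspension, so their product is zero. Now apply Theorem~\ref{TUniversal}.
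\end{proof}

\section{The Golod Property}

We return to Conjecture~\ref{CGolod}. In this section, Golod means Golod over every commutative ring. It will follow from a comparison of degrees.

\begin{lemma}\label{LGolod}
Suppose that each $\hat W_I$ is either contractible, or homotopy equivalent to a complex whose cells other than the basepoint have dimensions in $[a_I,b_I]$. Suppose also that
$$
a_I>b_{I_1}+\cdots+b_{I_r}-r+2
$$
whenever $I=I_1\sqcup\cdots\sqcup I_r$, $r\geq2$, and none of the corresponding spaces is contractible. Then the complex $K$ of Theorem~\ref{TUniversal} is Golod.
\end{lemma}

\begin{proof}
The Koszul complex of $\Z[K]$ is multigraded, and is acyclic in every non-zero multidegree that is not an essential set~\cite{BP}. It is therefore chain homotopy equivalent to a multigraded complex of free abelian groups that is zero in those multidegrees. We may also arrange that its part in an essential multidegree $V_I$ lies in cohomological degrees $N|I|+[a_I,b_I]$.

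Transfer the product on the non-zero multidegrees to an equivalent $A_\infty$-structure on this complex~\cite{Ma}. The operation $m_r$ adds multidegrees and has degree $2-r$. Since $K$ is separated, a non-zero value of $m_r$ with $r\geq2$ can involve only block sets. The inequality excludes this too. So in non-zero multidegrees the Koszul complex is $A_\infty$-equivalent to a complex with zero multiplication. This remains true over any ring, and all products and Massey products vanish.
\end{proof}

\begin{theorem}\label{TStems}
For every $f\in\pi^s_k$, $k\geq1$, there is a Golod and homotopy Golod complex $K$ such that $\ZK$ has torsion-free homology, and is a co-$H$-space at a prime $p$ if and only if $f$ vanishes at $p$.
\end{theorem}

\begin{proof}
Represent $f$ by an inclusion $X\subseteq Y$ of finite complexes, with $X=S^{a+k}$ and $Y\simeq S^a$. Write $S^1=D_+\cup D_-$ as a union of two arcs, with the basepoint at a common end. Put
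$$
F=(S^1\times D_-)\cup(D_-\times S^1),\qquad G=\partial(D_+\times D_+)\subseteq F,
$$
$$
W=(F\times\ast)\cup(G\times X)\cup(\ast\times\ast\times Y)\ \subseteq\ S^1\times S^1\times Y.
$$
This has the simplicial property. The spaces $\hat W_I$ for $I=\{1\}$, $\{2\}$, $\{3\}$ and $[3]$ are homotopy equivalent to $S^1$, $S^1$, $S^a$ and $S^{a+k+1}$. Those with $|I|=2$ are contractible.

Let $K$ be given by Theorem~\ref{TUniversal}, with $N$ large. It is Golod by Lemma~\ref{LGolod}, and $H_*(\ZK)$ is torsion-free. Since $K$ is separated, no essential set is a disjoint union of exactly two essential sets. So the source or the target of each $\Sigma^{|I\cup J|+1}\iota_{I,J}$ is contractible, and $K$ is homotopy Golod.

The space $F^N$ is $S^{N+1}\times S^{N+1}$ with an open disc removed. Its boundary $G^N$ represents the Whitehead product $[\iota_1,\iota_2]$. It follows that
$$
W^N\simeq(S^{N+1}\vee S^{N+1}\vee S^{N+a})\cup_\alpha e^{3N+a+k+1},
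$$
where, up to sign,
$$
\alpha=[[\iota_1,\iota_2],\iota_3\circ\Sigma^Nf]=[[\iota_1,\iota_2],\iota_3]\circ\Sigma^{3N}f.
$$
By Hilton's theorem~\cite{Hi}, composition with a basic Whitehead product is split injective on homotopy groups. So $\alpha$ vanishes at $p$ exactly when $f$ does, and in that case $\ZK$ is a wedge of spheres at $p$.

Conversely, suppose that $\ZK$ is a co-$H$-space at $p$. Then so is its retract $W^N$. The sum of the maps $p_I$ is a $p$-local equivalence from $W^N$ to a wedge of spheres, by~\eqref{ETypes}. So the top homology class is spherical at $p$, and $\alpha$ vanishes there.
\end{proof}

The image of $J$ contains elements whose orders have any prescribed finite set of prime divisors~\cite{Ad}. So every finite set of primes is the set on which Conjecture~\ref{CGolod} fails for some Golod complex. By the large primes theorem of~\cite{BG}, no infinite set occurs.

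Beben and Grbi\'c prove that their \emph{weakly coherently homotopy Golod} complexes give co-$H$-spaces, and ask whether every homotopy Golod complex is of this kind. For $f\neq0$, the complex in Theorem~\ref{TStems} is not.

We normalise the Lusternik-Schnirelmann category so that a point has category zero.

\begin{theorem}\label{TCategory}
For every prime $p$ and every $n$ there is a Golod complex $K$ such that $\ZK$ is a wedge of spheres away from $p$, and has category at least $n$ at $p$.
\end{theorem}

\begin{proof}
Assume $n\geq2$. For large $a$, the Moore space $P=S^a\cup_pe^{a+1}$ has a self-map $f\colon\Sigma^dP\to P$, with $d>0$, that is an isomorphism in complex $K$-theory~\cite{Ad}. Replacing $f$ by an iterate, we may assume that $d>n^2$. Represent it by an inclusion $X\subseteq Y$ of finite complexes.

For $i\in I\subseteq[n]$, let $T_{i,I}\subseteq\bigwedge_{j\neq i}Y$ be the smash product whose $j$th factor is $X$ for $j\in I$, and $Y$ otherwise. Define
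$$
W=\bigcup_{I\subseteq[n]}\ \prod_{i\in I}T_{i,I}\ \subseteq\ \prod_{i=1}^n\ \bigwedge_{j\neq i}Y,
$$
where the coordinates outside $I$ are at the basepoint. Since $T_{i,I}$ grows as $I$ shrinks, $W$ has the simplicial property, and
$$
\hat W_I=\bigwedge_{i\in I}T_{i,I}\simeq\Sigma^{d|I|(|I|-1)}P^{\wedge|I|(n-1)}.
$$
In Lemma~\ref{LGolod} we can take
$$
a_I=d|I|(|I|-1)+a|I|(n-1),\qquad b_I=a_I+|I|(n-1).
$$
Every non-trivial partition then has $a_I-\sum b_{I_j}\geq2d-n(n-1)>0$. So the complex $K$ of Theorem~\ref{TUniversal} is Golod. Away from $p$ the space $W^N$ is contractible, and $\ZK$ is a wedge of spheres.

Follow the $n$-fold reduced diagonal of $W^N$ by $p_{\{1\}}\wedge\cdots\wedge p_{\{n\}}$. The result is the composite
$$
W^N\xrightarrow{\ p_{[n]}\ }\hat W^N_{[n]}\longrightarrow\hat W^N_{\{1\}}\wedge\cdots\wedge\hat W^N_{\{n\}}.
$$
The first map has a stable section. The second is a suspension of $f^{\wedge n(n-1)}$, so it induces an isomorphism between non-zero $p$-torsion $K$-groups. Hence the reduced diagonal is essential at $p$, and $W^N$ has category at least $n$ at $p$. The same holds for $\ZK$, which retracts onto $W^N$.
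\end{proof}

The spaces in Corollary~\ref{CKoszul} are, for odd $N$, the moment-angle complexes of iterated simplicial wedges of $K$ and $K'$. Our proof requires $N$ to be large, and it does not decide the case $N=1$.

\begin{question}
If $K$ and $K'$ on $[n]$ have no ghost vertices and have equivalent Koszul spectra, must $\ZK$ and $\mathcal Z_{K'}$ be homotopy equivalent?
\end{question}

\end{document}
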